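\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ex}[Tm]{Example}

\title{Maximal representations of product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all representations with the unique extension property for tensor algebras of compactly aligned product systems over $\mathbb N^d$, and more generally over any right-angled Artin monoid whose graph has no infinite clique. This extends the theorem of Dor-On and Salomon on full Cuntz-Krieger families and Bilich's theorem for a single correspondence, and it yields a criterion for hyperrigidity. The condition on the graph is sharp.

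For proper product systems we characterize hyperrigidity over an arbitrary submonoid of a group. We also decide hyperrigidity for every finitely aligned higher-rank graph, where row-finiteness turns out to be neither necessary nor sufficient.
\end{abstract}

\maketitle

\section{Introduction}

An isometry $V$ that is not unitary can be enlarged: its shift part is the restriction of a bilateral shift to an invariant subspace which does not reduce. A unitary cannot be enlarged in this way. Maximality of $V$ is thus decided on the wandering space $\ker V^*$, by whether a vector there can be placed in the range of a larger isometry. The aim of this paper is to decide the same question for families of operators that obey commutation relations.

For a countable directed graph the answer is due to Dor-On and Salomon \cite[Theorem 3.5]{DS}. A Toeplitz-Cuntz-Krieger family has the unique extension property on the tensor algebra exactly when it is \emph{full}, that is, when $\textsc{sot-}\sum_{r(f)=v}S_fS_f^*=P_v$ at each vertex $v$ that receives an edge. They deduce that every family has a full dilation, and that the tensor algebra is hyperrigid exactly when the graph is row-finite. Both characterizations have since been extended to a single $C^*$-correspondence $X$ over $A$. Following Katsoulis and Ramsey \cite{KR}, Kim \cite{Kim} proved that hyperrigidity is equivalent to non-degeneracy of the action of Katsura's ideal on $X$. Bilich \cite{Bil} then described all maximal representations by means of a central projection in $A^{**}$.

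Correspondences with commutation relations form a product system over a monoid. The $C^*$-envelope of its tensor algebra was found by Dor-On and Katsoulis \cite{DK} for compactly aligned systems over abelian lattice orders, and by Sehnem \cite{Seh} over all submonoids of groups. On maximal representations and hyperrigidity we know only of results in special cases. For instance, Nica-covariant representations of regular systems over $\mathbb N^d$ have fully coisometric dilations \cite{DK}, and the operator algebra of an Ore semigroup is hyperrigid \cite{KKLL}.

A new effect appears already for $2$-graphs. Let $U$ be a unitary, and let $(S_n)_{n\in\mathbb Z}$ be isometries with orthogonal ranges such that $US_n=S_{n+1}U$. This family is maximal if and only if $U$ has singular spectral measure on $\bigcap_n\ker S_n^*$ (Example \ref{ex:arv}). So the wandering space in one direction has to be examined as a representation of the directions that commute with it.

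Let $\Gamma$ be a simple graph on a set $I$ of \emph{colors}, and let $\lk(i)$ be the set of neighbors of $i$. The \emph{right-angled Artin monoid} $P=P_\Gamma$ is generated by $I$, subject to $ij=ji$ for adjacent colors. Complete graphs give $\mathbb N^d$, and edgeless graphs give free monoids. For $D\subseteq I$ let $P_D$ be the submonoid generated by $D$, and for a product system $X$ over $P$ let $X^D$ be its restriction to $P_D$. Given a Nica-covariant representation $\psi$ of $X$ on $H$, put
\[
H_D=\{h\in H:\ \psi(X_p)^*h=0\ \text{ for all } p\notin P_D\}.
\]
This space carries a representation of $X^D$. If $M$ is a representation of $X^{\lk(i)}$, the commutation relations make $X_i\otimes_AM$ into another one.

\begin{Dn}\label{def:full}
A Nica-covariant representation of $X$ on $H$ is \emph{full} if, for every color $i$ and every Nica-covariant representation $M$ of $X^{\lk(i)}$, the representations $H_{\lk(i)}$ and $X_i\otimes_AM$ of $X^{\lk(i)}$ are disjoint.
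\end{Dn}

Our main result is that, when $\Gamma$ has no infinite clique, the maximal representations are exactly the full ones (Theorem \ref{thm:main}). With one color this is the theorem of Bilich, and for a directed graph it is that of Dor-On and Salomon. We obtain from it the non-commutative Choquet boundary and an extension of Kim's criterion (Corollary \ref{cor:bdry} and Theorem \ref{thm:hr}), and we show that full dilations always exist (Corollary \ref{cor:dil}). The hypothesis on $\Gamma$ is sharp, since the equivalence fails for every graph with an infinite clique (Theorem \ref{thm:sharp}).

When the left actions are by compact operators we can reach all the monoids of Sehnem's theorem. Over any submonoid $P$ of a group, we determine the graded representations with the unique extension property and characterize hyperrigidity (Theorem \ref{thm:proper} and Corollary \ref{cor:properhr}). In particular we decide when the operator algebra of $P$ is hyperrigid. For such systems over right-angled Artin monoids, Theorem \ref{thm:main} holds for every $\Gamma$ and takes the form of a Cuntz-Krieger relation (Theorem \ref{thm:properraam}). We do not obtain a classification for all product systems over all monoids. Theorem \ref{thm:sharp} and Example \ref{ex:arv} show that neither of our two criteria holds in that generality.

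Several ideas are borrowed. Dilating a wandering space into an induced representation is the method of \cite{DS,Bil}. Our Wold summands follow Muhly and Solel \cite{MS} and Skalski and Zacharias \cite{SZ}, and the tracks of Section \ref{sec:proper} are a version of the iterated quotient sets of Laca and Sehnem \cite{LS}. Our two counterexamples exploit the gap between point and continuous spectrum, which Bilich and Dor-On \cite{BD} used to refute Arveson's hyperrigidity conjecture \cite{Arv}.

Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:raam} contains the main theorem, its consequences and its sharpness. Section \ref{sec:proper} treats proper product systems, and Section \ref{sec:kgraph} treats higher-rank graphs.

\section{Non-commutative boundaries and product systems}\label{sec:prelim}

\subsection{The unique extension property}
Let $\mathcal A$ be an operator algebra that generates a $C^*$-algebra $\mathcal B$ and contains a positive contractive approximate unit for $\mathcal B$. All $*$-representations are non-degenerate. A $*$-representation $\pi$ of $\mathcal B$ on $H$ has the \emph{unique extension property} (UEP) if it is the only contractive completely positive extension of $\pi|_{\mathcal A}$. By Stinespring's theorem, this means that $H$ reduces every $*$-representation $\rho$ on a space $K\supseteq H$ with $P_H\rho(a)|_H=\pi(a)$ for $a\in\mathcal A$. The UEP passes to subrepresentations and direct sums.

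We use two facts from \cite{DM}; see \cite[Section 2]{DS} for the non-unital case. Every completely contractive representation of $\mathcal A$ dilates to the restriction of a $*$-representation with the UEP. Moreover, the UEP does not depend on the $C^*$-cover $\mathcal B$.

A \emph{boundary representation} is an irreducible $*$-representation with the UEP. The algebra $\mathcal A$ is \emph{hyperrigid} if all $*$-representations of its $C^*$-envelope $C^*_e(\mathcal A)$ have the UEP. The \emph{Shilov ideal} is the kernel of $\mathcal B\to C^*_e(\mathcal A)$.

\subsection{Product systems}
Let $P$ be a submonoid of a group with identity $e$. A \emph{product system} over $P$ consists of non-degenerate $C^*$-correspondences $X_p$ over $A=X_e$, with associative unitary multiplications $X_p\otimes_AX_q\to X_{pq}$ that extend the module actions. It is \emph{proper} if $A$ acts on each $X_p$ by compact operators. The creation operators on the Fock module $\bigoplus_pX_p$ generate the Toeplitz algebra $\T(X)$, and their closed span is the tensor algebra $\T_+(X)$. We regard $X_p$ as a subspace of $\T(X)$. The UEP always refers to $\T_+(X)\subseteq\T(X)$.

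A \emph{representation} of $X$ on $H$ is a multiplicative map $\psi$, linear on each $X_p$ and non-degenerate on $A$, with $\psi(x)^*\psi(y)=\psi(\langle x,y\rangle)$ for $x,y\in X_p$. We often name it by its Hilbert space. Subrepresentations are reducing subspaces. Intertwiners must intertwine the adjoints as well, and two representations are \emph{disjoint} if they have no non-zero intertwiner. Equivalently, they have no equivalent non-zero subrepresentations.

Brackets denote closed linear spans, and $Q_p$ is the projection onto $[\psi(X_p)H]\cong X_p\otimes_AH$. For $T\in\psi(A)'$, let $\alpha_p(T)$ act as $1\otimes T$ on this subspace and as $0$ on its complement. Then $\alpha_p$ is an endomorphism of $\psi(A)'$, and
\[
\alpha_p(Q_q)=Q_{pq},\qquad \alpha_p(T)\psi(x)=\psi(x)T\quad(x\in X_p).
\]

A \emph{dilation} of $H$ is a representation $K\supseteq H$ with $P_H\psi_K(x)|_H=\psi_H(x)$ for all $x$. It is \emph{trivial} if $H$ reduces $K$.

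\begin{La}\label{la:dil}
Let $K$ be a dilation of $H$. Then $H$ is invariant, and $\psi_K(x)^*h=\psi_H(x)^*h$ for $x\in X_p$ and $h\in Q_p^HH$. The dilation is trivial if and only if $Q_p^K$ vanishes on $\ker Q_p^H$ for all $p$ in a generating set of $P$.
\end{La}

\begin{proof}
For $h\in H$ we have $\|\psi_K(x)h\|^2=\langle\psi_H(\langle x,x\rangle)h,h\rangle=\|\psi_H(x)h\|^2$, which gives invariance. The second claim is clear for $h=\psi_H(y)h'$ with $y\in X_p$. If $h\in\ker Q_p^H$, then $\psi_K(X_p)^*h$ is orthogonal to $H$. So it lies in $H$ exactly when it is zero, that is, when $Q_p^Kh=0$.
\end{proof}

\section{Boundaries arising from right-angled Artin monoids}\label{sec:raam}

In this section $P=P_\Gamma$, and $i\sim j$ denotes adjacency. Two words represent the same element exactly when they differ by swaps of consecutive commuting letters. Hence $i$ divides $p$ on the left (right) exactly when some occurrence of $i$ in a word for $p$ is preceded (followed) only by letters of $\lk(i)$.

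The monoid $P$ embeds in a group and is quasi-lattice ordered \cite{CL}. Thus $pP\cap qP$ is either $(p\vee q)P$ for a unique element $p\vee q$, or empty, in which case we write $p\vee q=\infty$. For a color $i$,
\begin{equation}\label{eq:join}
i\vee p=\begin{cases}p&\text{if }p\in iP,\\ pi&\text{if }p\in P_{\lk(i)},\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Each $P_D$ contains the divisors of its elements and those joins of its elements that exist. By left-right symmetry, every $p$ has a largest right divisor in $P_D$. So $p$ factors uniquely as $wr$ with $r\in P_D$ and $w\in R_D$, where $R_D$ is the set of elements with no right divisor in $D$.

Following Fowler \cite{Fow}, a representation is \emph{Nica-covariant}, or simply \emph{covariant}, if $Q_pQ_q=Q_{p\vee q}$, where $Q_\infty=0$. In that case $Q_q\psi(x)=Q_{p\vee q}\psi(x)$ for $x\in X_p$, so
\begin{equation}\label{eq:comm}
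Q_q\psi(x)=\psi(x)Q_{p^{-1}(p\vee q)}\qquad(x\in X_p).
\end{equation}
A covariant representation is \emph{maximal} if all its covariant dilations are trivial. The next lemma is \cite[Theorem 24]{CL} when all fibers are $\mathbb C$.

\begin{La}\label{la:gen}
A representation is covariant if and only if
\begin{enumerate}
\item[(N1)] $Q_iQ_j=0$ for distinct non-adjacent colors $i,j$, and
\item[(N2)] $Q_i$ commutes with $\psi(X_j)$ for $i\sim j$.
\end{enumerate}
\end{La}

\begin{proof}
Necessity follows from \eqref{eq:join} and \eqref{eq:comm}. Conversely, (N2) gives $Q_iQ_j=\alpha_j(Q_i)=Q_{ji}$ for $i\sim j$. We first prove $Q_iQ_q=Q_{i\vee q}$ by induction on the length of $q=jq'$. This is clear if $j=i$, and it follows from (N1) if $j\ne i$ and $j\not\sim i$. If $j\sim i$, then
\[
Q_iQ_q=Q_{ji}Q_{jq'}=\alpha_j(Q_iQ_{q'})=Q_{j(i\vee q')}=Q_{i\vee q}.
\]
Now induct on the length of $p=ip'$. We have $Q_pQ_q=Q_pQ_{i\vee q}$, which is zero if $i\vee q=\infty$. If $i\vee q=iq'$, it equals $\alpha_i(Q_{p'}Q_{q'})=Q_{i(p'\vee q')}=Q_{p\vee q}$.
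\end{proof}

Let $H$ be covariant. The space $H_D=\bigcap_{p\notin P_D}\ker Q_p$ reduces $\psi(X_r)$ for $r\in P_D$. Indeed, if $p\notin P_D$, then $rp\notin P_D$, so $H_D^\perp$ is invariant. Also $r^{-1}(r\vee p)\notin P_D$, so $H_D$ is invariant by \eqref{eq:comm}. Thus $H_D$ is a covariant representation of $X^D$, and $(H_D)_{D'}=H_{D'}$ for $D'\subseteq D$. By \eqref{eq:join},
\begin{equation}\label{eq:ker}
\ker Q_i=H_{\lk(i)}\oplus\bigvee_{p\vee i=\infty}Q_pH .
\end{equation}

If $M$ is a covariant representation of $X^{\lk(i)}$ and $r\in P_{\lk(i)}$, then $X_r$ acts on $X_i\otimes_AM$ through
\[
X_r\otimes X_i\otimes M\cong X_i\otimes X_r\otimes M\longrightarrow X_i\otimes M .
\]
This is the representation in Definition \ref{def:full}. Its range projections are $1\otimes Q_r^M$, so it is covariant. If $K$ is a covariant representation of $X$, then $Q_iK$ reduces $X^{\lk(i)}$ by (N2), and it is equivalent to $X_i\otimes_AK$.

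Next we induce representations. Let $M$ be a covariant representation of $X^D$, and set
\[
\Ind_DM=\bigoplus_{w\in R_D}X_w\otimes_AM .
\]
For $p\in P$ and $w\in R_D$, write $pw=(p\cdot w)r$ with $p\cdot w\in R_D$ and $r\in P_D$. This defines an action of $P$ on $R_D$. We let $X_p$ act through the isometries
\[
X_p\otimes X_w\otimes M\cong X_{p\cdot w}\otimes X_r\otimes M\longrightarrow X_{p\cdot w}\otimes M .
\]
When the ambient system is $X^{D'}$ we write $\Ind_D^{D'}$.

\begin{Pn}\label{pn:ind}
$\Ind_DM$ is a covariant representation of $X$, and $(\Ind_DM)_D=M$. On the summand $X_w\otimes M$,
\begin{equation}\label{eq:Qind}
Q_i=\begin{cases}1&\text{if }w\in iP,\\ 1\otimes Q_i^M&\text{if }i\in D\text{ and }w\in P_{\lk(i)},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{Pn}

\begin{proof}
If $i\in D$ and $w\in P_{\lk(i)}$, then $i\cdot w=w$. In all other cases $iw\in R_D$, so $i\cdot w=iw$. Values of the first kind do not contain the letter $i$, and values of the second kind do. Hence $w\mapsto i\cdot w$ is injective, and so is each $w\mapsto p\cdot w$. Together with associativity, this shows that we have a representation, and that \eqref{eq:Qind} holds.

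Let $i,j$ be distinct and non-adjacent. If $w\in iP$, then $w$ lies in neither $jP$ nor $P_{\lk(j)}$. Since $M$ satisfies (N1), formula \eqref{eq:Qind} gives (N1). Now let $i\sim j$. If $j\cdot w=jw$, then $w$ and $jw$ fall under the same case of \eqref{eq:Qind}, and $X_j$ does not act on the factor $M$. If $j\cdot w=w$, then $X_j$ acts on the factor $M$, where it commutes with $Q_i^M$. This gives (N2).

Finally, the summand of $w\neq e$ lies in the range of $Q_w$, and $w\notin P_D$. For $p\notin P_D$ we never have $p\cdot w=e$. So $(\Ind_DM)_D$ is the summand of $e$.
\end{proof}

\begin{Tm}[Wold summands]\label{thm:wold}
Let $H$ be covariant, and let $L$ be a subrepresentation of $H_D$. Then $x\otimes l\mapsto\psi(x)l$ is an equivalence of $\Ind_DL$ with a subrepresentation of $H$.
\end{Tm}

\begin{proof}
The map is isometric on each summand, and it intertwines the operators $\psi(x)$. Suppose that $\psi(X_w)L$ and $\psi(X_{w'})L$ are not orthogonal, where $w,w'\in R_D$. Then $w\vee w'=wu=w'u'$ exists, and $Q_uL\ne0$ by \eqref{eq:comm}. So $u\in P_D$, and likewise $u'\in P_D$. Uniqueness of the factorization gives $w=w'$, so the map is an isometry.

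By \eqref{eq:join} and \eqref{eq:comm}, the projection $Q_i$ of $H$ acts on $[\psi(X_w)L]$ according to \eqref{eq:Qind}; note that $Q_iL=0$ for $i\notin D$. The range is therefore reducing by Lemma \ref{la:dil}.
\end{proof}

The system $X$ is \emph{compactly aligned} if $(k\otimes1)(k'\otimes1)\in\K(X_{p\vee q})$ whenever $k\in\K(X_p)$, $k'\in\K(X_q)$ and $p\vee q\neq\infty$. Proper systems are compactly aligned. For compactly aligned $X$, the covariant representations are the $*$-representations of a universal $C^*$-algebra \cite[Sections 5 and 6]{Fow}. It is spanned by the sets $X_pX_q^*$ and maps onto $\T(X)$. In it, the product of $k\in\K(X_p)$ and $k'\in\K(X_q)$ is $(k\otimes1)(k'\otimes1)$, or $0$ if $p\vee q=\infty$. Consequently
\begin{equation}\label{eq:wick}
X_p^*X_q\subseteq[X_{p^{-1}(p\vee q)}X_{q^{-1}(p\vee q)}^*],\qquad X_\infty=0 .
\end{equation}
The last assertion of the next corollary is known. We will also need the first.

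\begin{Cy}\label{cor:weak}
Let $X$ be compactly aligned. Every covariant $H$ is weakly contained in $\Ind_\emptyset W$ for some representation $W$ of $A$ that is contained in a multiple of $H$. In particular the universal $C^*$-algebra is $\T(X)$.
\end{Cy}

\begin{proof}
Let $d:P\to\bigoplus_I\mathbb N$ count letters, and let $S$ be the regular representation of $\bigoplus_I\mathbb N$. By Lemma \ref{la:gen}, the operators $\psi(x)\otimes S_{d(p)}$, $x\in X_p$, form a covariant representation $H'$. It weakly contains $H$, because $C^*(S)$ has a character with $S_n\mapsto1$. Put $W=H'_\emptyset$. Each $H\otimes\delta_n$ is spanned by its intersection with $W$ and by images of the spaces $H\otimes\delta_m$ with $m<n$. By induction $W$ generates $H'$, so $H'\cong\Ind_\emptyset W$ by Theorem \ref{thm:wold}. This representation is induced from the Fock module.
\end{proof}

Hence, for compactly aligned $X$, a covariant representation is maximal if and only if it has the UEP. The next lemma allows an induction over links.

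\begin{La}\label{la:transfer}
\begin{enumerate}
\item[(a)] Let $D\subseteq\lk(i)$, and let $M$ be a covariant representation of $X^D$. If $L$ embeds in $X_i\otimes_AM$, then $\Ind_D^{\lk(i)}L$ embeds in $X_i\otimes_A\Ind_D^{\lk(i)}M$.
\item[(b)] If $H$ is full, then $H_D$ is a full representation of $X^D$ for every $D\subseteq I$.
\end{enumerate}
\end{La}

\begin{proof}
(a) Put $N=\Ind_D^{\lk(i)}M$. The range projections of $X_i\otimes N$ are $1\otimes Q_p^N$, so $X_i\otimes M=X_i\otimes N_D$ is a subrepresentation of $(X_i\otimes N)_D$. Apply Theorem \ref{thm:wold} to $X^{\lk(i)}$.

(b) Let $i\in D$. Its link in $D$ is $D'=D\cap\lk(i)$, and $(H_D)_{D'}=H_{D'}=(H_{\lk(i)})_{D'}$. Suppose that a subrepresentation $L$ of this space embeds in $X_i\otimes M$. Then $\Ind_{D'}^{\lk(i)}L$ embeds in $H_{\lk(i)}$ by Theorem \ref{thm:wold}, and in $X_i\otimes\Ind_{D'}^{\lk(i)}M$ by (a). As $H$ is full, $L=0$.
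\end{proof}

\begin{Tm}\label{thm:main}
Let $X$ be a product system over $P_\Gamma$. Every maximal covariant representation of $X$ is full. If $\Gamma$ has no infinite clique, then every full representation is maximal.

In particular, if $\Gamma$ has no infinite clique and $X$ is compactly aligned, then a $*$-representation of $\T(X)$ has the UEP if and only if it is full.
\end{Tm}

\begin{proof}
Suppose that $H$ is not full. Then for some $i$, with $D=\lk(i)$, there are a non-zero subrepresentation $L\subseteq H_D$ and an isometric intertwiner $W:L\to X_i\otimes M$. By Theorem \ref{thm:wold} we may write $H=\Ind_DL\oplus H'$.

The summand of $\Ind_DM$ indexed by $i\in R_D$ is the representation $X_i\otimes M$ of $X^D$. Define
\[
V:\Ind_DL\to\Ind_DM,\qquad V(x\otimes l)=\psi(x)Wl\quad(x\in X_w,\ w\in R_D).
\]
If $w\in R_D$, then $wi\in R_D$, and $V$ maps the summand of $w$ isometrically into the summand of $wi$. So $V$ is an isometry. Since $W$ intertwines $X^D$, we have $V\psi(x)l=\psi(x)Wl$ for all $p\in P$ and $x\in X_p$. Hence $V\psi(x)=\psi(x)V$, and $\Ind_DM\oplus H'$ is a covariant dilation of $H$. The projection $Q_i$ of $H$ annihilates $L$, while that of the dilation fixes $VL$. So the dilation is not trivial.

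For the converse, suppose that $H$ is full and has a non-trivial covariant dilation $K$. If $p\vee i=\infty$, then $Q_i^K$ vanishes on $Q_p^HH\subseteq Q_p^KK$. By Lemma \ref{la:dil} and \eqref{eq:ker}, there is therefore a color $i_1$ with
\[
Q_{i_1}^KH_{\lk(i_1)}\ne0 .
\]
As a representation of $X^{\lk(i_1)}$, the space $K$ is a covariant dilation of $H_{\lk(i_1)}$. If this dilation were trivial, then $Q_{i_1}^K$ would restrict to a non-zero intertwiner from $H_{\lk(i_1)}$ to $Q_{i_1}^KK\cong X_{i_1}\otimes K$, contrary to fullness. So it is non-trivial.

By Lemma \ref{la:transfer}, $H_{\lk(i_1)}$ is full. We can therefore repeat the argument for the graph induced on $\lk(i_1)$. This gives $i_2\in\lk(i_1)$, then $i_3\in\lk(i_1)\cap\lk(i_2)$, and so on. These colors form an infinite clique.
\end{proof}

\begin{Rk}
With one color, fullness says that the representation of $A$ on $H\ominus[\psi(X_1)H]$ is disjoint from every $X_1\otimes_AM$. Equivalently, it is annihilated by the support projection in $A^{**}$ of the left action, which is Bilich's condition \cite{Bil}. For a directed graph, the spaces $X_1\otimes M$ account for precisely the vertices that receive an edge, and we recover \cite[Theorem 3.5]{DS}.
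\end{Rk}

\begin{Cy}\label{cor:bdry}
Let $X$ be compactly aligned, and suppose that $\Gamma$ has no infinite clique. Up to equivalence, the irreducible $*$-representations of $\T(X)$ that are not boundary representations are the $\Ind_{\lk(i)}L$, where $L$ is an irreducible subrepresentation of some $X_i\otimes_AM$.
\end{Cy}

\begin{proof}
An irreducible $H$ with $H_D\neq0$ equals $\Ind_DL$ for every non-zero subrepresentation $L\subseteq H_D$, by Theorem \ref{thm:wold}. Proposition \ref{pn:ind} then gives $L=H_D$, so $H_D$ is irreducible. Conversely, an operator in the commutant of $\Ind_DL$ preserves the generating subspace $(\Ind_DL)_D=L$, so it is scalar when $L$ is irreducible. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{Cy}\label{cor:dil}
For every $\Gamma$, each covariant representation of a compactly aligned product system over $P_\Gamma$ has a full dilation.
\end{Cy}

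\begin{proof}
By \cite{DM} it has a dilation with the UEP, and this is full by the first part of Theorem \ref{thm:main}.
\end{proof}

We turn to hyperrigidity, for compactly aligned $X$. Let $\T_i\subseteq\T(X)$ be the $C^*$-algebra generated by $X^{\lk(i)}$. By Proposition \ref{pn:ind} it is a copy of $\T(X^{\lk(i)})$. By \eqref{eq:wick}, $Y_i=[X_i\T_i]$ is a correspondence over $\T_i$, and $Y_i\otimes_{\T_i}M\cong X_i\otimes_AM$ as representations of $\T_i$.

For $x\in X_p$ and $y\in X_q$, put $\E_i(xy^*)=xy^*$ if $p,q\in P_{\lk(i)}$, and $\E_i(xy^*)=0$ otherwise. In every covariant $H$, the compression of $b$ to $H_{\lk(i)}$ is the action of $\E_i(b)$. Taking $H$ induced from a faithful representation of $\T_i$, we see that $\E_i$ extends to a conditional expectation $\T(X)\to\T_i$.

Let $\J$ be the Shilov ideal, so that $\T(X)/\J$ is the reduced covariance algebra of \cite{Seh}. Define the ideal $\J_i=\overline{\E_i(\J)}$ of $\T_i$. With one color $\J_i$ is Katsura's ideal, and the next result is Kim's theorem \cite{Kim}.

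\begin{Tm}\label{thm:hr}
Let $X$ be compactly aligned, and suppose that $\Gamma$ has no infinite clique. Then $\T_+(X)$ is hyperrigid if and only if $[\J_iY_i]=Y_i$ for every color $i$.
\end{Tm}

\begin{proof}
If $H$ annihilates $\J$, then $H_{\lk(i)}$ annihilates $\J_i$. If $[\J_iY_i]=Y_i$, then $\J_i$ acts non-degenerately on every $Y_i\otimes M$. So the condition makes every representation of $\T(X)/\J$ full.

Suppose that $[\J_iY_i]\ne Y_i$. Then $[\J_iY_iY_i^*]$ is a proper closed right ideal of $\K(Y_i)$, so it is annihilated by a state. Representations of $\K(Y_i)$ have the form $Y_i\otimes M$. Hence some $Y_i\otimes M$ has a non-zero subrepresentation $L$ that annihilates $\J_i$. In $\Ind_{\lk(i)}L$, the compression of the ideal $\J$ to the generating subspace $L$ is zero, so $\J$ acts as zero. This representation of $\T(X)/\J$ is not full.
\end{proof}

We end the section by showing that the condition on $\Gamma$ is necessary.

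\begin{Tm}\label{thm:sharp}
If $\Gamma$ has an infinite clique, then some compactly aligned product system over $P_\Gamma$ has a full representation that is not maximal.
\end{Tm}

\begin{proof}
Identify a countably infinite clique with the set $T$ of non-empty finite binary strings. Let $\mathcal E=L^2(\{0,1\}^{\mathbb N})$ for the coin-tossing measure, and let $n_i$ be the projection given by the cylinder of $i\in T$. For finite $F\subseteq T$ put
\[
n_F=\prod_{i\in F}n_i,\qquad A_F=\mathbb Cn_F\oplus\K((1-n_F)\mathcal E)\subseteq B(\mathcal E).
\]
Each $A_F$ acts non-degenerately on $\mathcal E$. We have $A_FA_{F'}\subseteq A_{F\cup F'}$, and $[A_FA_{F'}]=A_{F'}$ if $F\subseteq F'$.

\emph{The system.} Let $A=\bigoplus_FA_F$. Identify a product of distinct colors of $T$ with the corresponding finite set $C$. Put $X_C=\bigoplus_{F\supseteq C}A_F$, a Hilbert $A$-module, and put $X_p=0$ for all other $p$. For disjoint $C,C'$ define
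\[
(xy)_F=x_{F\setminus C'}\,y_F\qquad(x\in X_C,\ y\in X_{C'},\ F\supseteq C\cup C').
\]
The case $C=\emptyset$ is the left action of $A$. It gives $X_C\otimes_AX_{C'}=0$ when $C$ meets $C'$, and we obtain a product system.

We have $\K(X_C)=\bigoplus_{F\supseteq C}A_F$. For $k\in\K(X_C)$ and $k'\in\K(X_{C'})$, the operator $(k\otimes1)(k'\otimes1)$ on $X_{C\cup C'}$ has $F$-component $k_{F\setminus(C'\setminus C)}k'_{F\setminus(C\setminus C')}$. This lies in $A_F$, so $X$ is compactly aligned. In a covariant representation, let $\theta_C$ be the action of the summand $A_C$ of $\K(X_C)$. The last formula gives
\begin{equation}\label{eq:theta}
\theta_C(a)\theta_{C'}(a')=\theta_{C\cup C'}(aa').
\end{equation}

\emph{The representation.} Let $K=\bigoplus_FK(F)$ with $K(F)=\mathcal E$. For $x\in X_C$, let $\psi(x)$ map $K(F)$ to $K(F\setminus C)$ by $x_F$ if $F\supseteq C$, and to $0$ otherwise. The subspace $H=\bigoplus_FH(F)$ with $H(F)=n_F\mathcal E$ is invariant. On the summands with $F\cap C=\emptyset$ we have $Q_C^K=1$ and $Q_C^H=n_C$, and on the others both vanish. So $H$ and $K$ are covariant, and $K$ is a non-trivial dilation of $H$.

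\emph{Fullness.} Only colors $i\in T$ matter, and for them $H_{\lk(i)}=\ker Q_i^H$. Let $W$ be an intertwiner from this space to $X_i\otimes M$, which we view inside $\Ind_{\lk(i)}M$. If $i\in F$, then the summand $A_F$ of $A$ annihilates $X_i$, so $W=0$ on $H(F)$. If $i\notin F$, the element $n_F\in A_F\subseteq X_F$ maps $(1-n_i)H(F)$ isometrically into $(1-n_i)H(\emptyset)$. It therefore suffices to show that $\xi=Wh$ is zero for $h\in(1-n_i)H(\emptyset)$.

Fix $m$ at least the length of $i$, and let $j$ run over the strings of length $m$ that do not begin with $i$. Then $\sum_jn_j=1-n_i$. On $H(\emptyset)$ both $Q_j$ and $\theta_{\{j\}}(n_j)$ act as $n_j$. So the vectors $\xi_j=Wn_jh$ satisfy
\[
\xi=\sum_j\xi_j,\qquad \theta_{\{j\}}(n_j)\xi_j=\xi_j,\qquad Q_j\xi_{j'}=\delta_{jj'}\xi_j .
\]
Let $a=cn_i+k\in A_{\{i\}}$ with $k$ compact. By \eqref{eq:theta}, $\theta_{\{i\}}(a)\xi_j=\theta_{\{i,j\}}(kn_j)\xi_j$. These vectors are mutually orthogonal, because $\theta_{\{i\}}(a)$ commutes with each $Q_j$. Hence
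\[
\|\theta_{\{i\}}(a)\xi\|\le\max_j\|kn_j\|\,\|\xi\| .
\]
As $k$ is compact and the measure has no atoms, the right side tends to $0$ as $m\to\infty$. But $\xi$ lies in $[A_\emptyset X_i]\otimes M$, where $\theta_{\{i\}}$ is non-degenerate. So $\xi=0$.
\end{proof}

\section{Proper product systems and the unique extension property}\label{sec:proper}

Let $P$ now be any submonoid of a discrete group $G$, and let $X$ be proper. Write $\T=\T(X)$. A \emph{word} is a formal product $w=w_n\cdots w_1$, where each letter lies in some $X_p$ and has degree $p$, or in some $X_p^*$ and has degree $p^{-1}$. Let $\T_g$ be the closed span of the words of degree $g$.

There is a coaction of $G$ on $\T$ with spectral subspaces $\T_g$, and hence a conditional expectation $\E:\T\to\T_e$. This coaction descends to $C^*_e(\T_+(X))$ \cite[Theorem 5.1]{Seh}. For a $*$-representation $\pi$ we denote by $\pi\otimes\lambda$ the $*$-representation $b\mapsto\pi(b)\otimes\lambda_g$, $b\in\T_g$, where $\lambda$ is the regular representation of $G$.

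Let $Q_q$ also denote the projection of the Fock module onto $\bigoplus_{r\in qP}X_r$. It commutes with $\T_e$ and is the identity on the range of $\T_q$. Properness gives $Q_qA\subseteq[X_qX_q^*]$. So $Q_q$ is a multiplier of $\T$, and in every $*$-representation it acts as the range projection of $X_q$.

The \emph{track} of $w$ is the finite set
\[
\tau(w)=\{e\}\cup\{\deg(w_k\cdots w_1):1\le k\le n\}\subseteq G .
\]
If $w,w'$ have the same degree, then $\tau(w'^*w)=\tau(w)\cup\tau(w')$. For finite $F\subseteq G$, let $B_F$ be the closed span of the words of degree $e$ with track equal to $F$. Let $C_F$ be the closed span of those with track contained in $F$. These are $C^*$-algebras, and $B_FB_{F'}\subseteq B_{F\cup F'}$. Put
\[
\N_q=\bigcup_F\{b\in B_F:\ Q_qb=0\}.
\]
The closed span of $\N_q$ is an ideal of $\T_e$.

\begin{Dn}
A $*$-representation $\pi$ of $\T$ on $H$ is \emph{complemented} if $H=Q_qH\oplus[\pi(\N_q)H]$ for every $q\in P$.
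\end{Dn}

\begin{Tm}\label{thm:proper}
Let $X$ be a proper product system over a submonoid of $G$. Every complemented $*$-representation of $\T(X)$ has the UEP. Moreover, $\pi\otimes\lambda$ has the UEP if and only if $\pi$ is complemented.
\end{Tm}

If $H=\bigoplus_gH^{(g)}$ is graded, so that $\pi(X_p)H^{(g)}\subseteq H^{(pg)}$, then $\pi\otimes\lambda$ is a multiple of $\pi$. So a graded representation has the UEP exactly when it is complemented.

\begin{proof}
Let $E_g$ be the projection onto $[\pi(\T_g^*\T_g)H]$. It is central in $\pi(\T_e)''$, and $E_e=1$. Put $E_F=\prod_{g\in F}E_g$. Then $\pi(w)=\pi(w)E_{\tau(w)}$ for every word $w$.

Let $\rho$ be a $*$-representation that dilates $\pi$ on $\T_+(X)$. We claim that
\begin{equation}\label{eq:exact}
\rho(w)h=\pi(w)h\qquad(h\in E_{\tau(w)}H).
\end{equation}
Induct on the length of $w=w_nw'$. The step is clear if $w_n\in X_p$. If $w_n\in X_p^*$ and $g=\deg w$, then $w'\T_g^*\subseteq\T_p=Q_p\T_p$. Since $h\in E_gH$, we get $\pi(w')h\in Q_pH$, and Lemma \ref{la:dil} completes the step.

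For $b\in B_F\cap\N_q$ and $h\in H$, equation \eqref{eq:exact} gives $\pi(b)h=\rho(b)E_Fh$, which $\rho(Q_q)$ annihilates. So if $\pi$ is complemented, the dilation is trivial by Lemma \ref{la:dil}. Being complemented depends only on the restriction to $\T_e$, so $\pi\otimes\lambda$ is then complemented too.

Now suppose that $L=H\ominus(Q_qH\oplus[\pi(\N_q)H])$ is non-zero for some $q$. It reduces $\T_e$, and we call the resulting representation $\sigma$. From here on the $E_g$ are restricted to $L$. They generate a commutative $C^*$-algebra $\mathcal D$.

\emph{Step 1: extending $\sigma$.} We first show that
\begin{equation}\label{eq:kill}
b\in C_F\ \text{ and }\ Q_qb=0\quad\Longrightarrow\quad\sigma(b)E_F=0 .
\end{equation}
The space $E_FL$ is spanned by the ranges of the products $c=\prod_{g\in F}u_g^*u_g'$, where $u_g,u_g'$ are words of degree $g$. Since $\tau(c)\supseteq F$, we have $bc\in B_{\tau(c)}$. So $bc\in\N_q$ and $\sigma(bc)=0$, which proves \eqref{eq:kill}.

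For $e\in F_0\subseteq F$ put $E_{F_0,F}=E_{F_0}\prod_{g\in F\setminus F_0}(1-E_g)$. The $C^*$-algebras
\[
\bigoplus_{e\in F_0\subseteq F}C_{F_0}Q_q\otimes E_{F_0,F}\ \subseteq\ \T_eQ_q\otimes\mathcal D
\]
increase with $F$. By \eqref{eq:kill}, the rule $bQ_q\otimes E_{F_0,F}\mapsto\sigma(b)E_{F_0,F}$ defines compatible $*$-representations of them on $L$. Extend the resulting representation of the closed union to a representation of $\T_eQ_q\otimes\mathcal D$ on a space $L'\supseteq L$. We obtain commuting representations $\sigma'$ of $\T_e$ and $\varepsilon$ of $\mathcal D$ on $L'$, with $\sigma'(Q_q)=1$ and
\begin{equation}\label{eq:agree}
\sigma'(b)\varepsilon(E_F)h=\sigma(b)E_Fh\qquad(b\in C_F,\ h\in L).
\end{equation}
Letting $b$ run through an approximate unit of $A$ shows that $\varepsilon(E_F)h=E_Fh$ for $h\in L$.

\emph{Step 2: the dilation.} Let $\T\otimes_\E L$ be the representation of $\T$ induced from $\sigma$, with inner product $\langle b\otimes h,c\otimes h'\rangle=\langle\sigma(\E(c^*b))h,h'\rangle$. It is equivalent to the subrepresentation of $\pi\otimes\lambda$ generated by $L\otimes\delta_e$. Define
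\[
V:\T\otimes_\E L\to\T\otimes_\E L',\qquad V(w\otimes h)=w\otimes E_{\tau(w)}h .
\]
Words of different degrees give orthogonal vectors on both sides. If $w,w'$ have the same degree and $F=\tau(w'^*w)$, then by \eqref{eq:agree}
\[
\langle\sigma'(w'^*w)E_{\tau(w)}h,E_{\tau(w')}h'\rangle=\langle\sigma'(w'^*w)\varepsilon(E_F)h,h'\rangle=\langle\sigma(w'^*w)h,h'\rangle .
\]
So $V$ is a well-defined isometry.

Let $x\in X_p$, $g=\deg(xw)$ and $h_0=E_{\tau(w)}(1-E_g)h$. Then $xV(w\otimes h)-V(xw\otimes h)=xw\otimes h_0$. The element $b=w^*\langle x,x\rangle w$ lies in $C_{\tau(w)}$ and in $\T_g^*\T_g$. By \eqref{eq:agree}, the squared norm of the difference is $\langle\sigma'(b)h_0,h_0\rangle=\langle\sigma(b)h_0,h_0\rangle=0$. Hence $V$ implements a dilation.

The projection $Q_q$ annihilates $A\otimes L$ in $\T\otimes_\E L$, but it fixes $V(A\otimes L)$. So the dilation is not trivial, and $\pi\otimes\lambda$ lacks the UEP.
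\end{proof}

\begin{Cy}\label{cor:properhr}
Let $X$ be a proper product system over a submonoid $P$ of a group. Then $\T_+(X)$ is hyperrigid if and only if, for every $q\in P$, the image of $X_q\cup\N_q$ generates $C^*_e(\T_+(X))$ as a closed right ideal.
\end{Cy}

\begin{proof}
A proper closed right ideal is annihilated by a state. So the condition says that every $*$-representation of the envelope is complemented, which implies hyperrigidity. Conversely, if $\pi$ factors through the envelope, then so does $\pi\otimes\lambda$. Hyperrigidity then forces $\pi$ to be complemented.
\end{proof}

If every $X_p$ is $\mathbb C$, then $\T_+(X)$ is the algebra $\mathcal A_\lambda(P)$ generated by the left regular representation of $P$. The words of degree $e$ are the multiples of the projections $1_Z$ onto $\ell^2(Z)$, where $Z$ is a \emph{constructible right ideal}. Each $B_F$ is spanned by at most one of them.

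\begin{Cy}\label{cor:semigroup}
For a submonoid $P$ of a group, $\mathcal A_\lambda(P)$ is hyperrigid if and only if the following holds. For every $q\in P$ there are finitely many constructible right ideals $Z_1,\dots,Z_n$, each disjoint from $qP$, such that every principal right ideal meets $qP\cup Z_1\cup\dots\cup Z_n$.
\end{Cy}

\begin{proof}
By \cite{Seh} the envelope is $C(\partial\Omega)\rtimes_rG$, where $\partial\Omega$ is the closure of the maximal characters of the semilattice of constructible right ideals. By compactness, the condition of Corollary \ref{cor:properhr} says that $1_{qP}$ and finitely many $1_Z$ with $Z\cap qP=\emptyset$ have supremum $1$ in $C(\partial\Omega)$. A maximal character vanishes on finitely many given ideals exactly when it equals $1$ on an ideal disjoint from all of them. Every non-empty constructible ideal contains a principal one and is assigned the value $1$ by some maximal character. The statement follows.
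\end{proof}

If any two principal right ideals meet, we may take $n=0$, which recovers the Ore case of \cite{KKLL}. The condition fails for $\mathbb N^2*\mathbb N=\langle a,b,c:ab=ba\rangle$ and $q=a$. Indeed, a constructible ideal disjoint from $aP$ lies in one of the ideals $b^mcP$, and these are disjoint from each other and from $aP$.

Over right-angled Artin monoids no grading is needed. Let $X_i^\perp$ be the set of $y\in\bigcup_pX_p$ with $X_i^*y=0$ in $\T(X)$.

\begin{Tm}\label{thm:properraam}
Let $X$ be a proper product system over $P_\Gamma$, where $\Gamma$ is arbitrary. For a covariant representation $H$ the following are equivalent:
\begin{enumerate}
\item $H$ has the UEP;
\item $H$ is full;
\item $H=[\psi(X_i)H]\oplus[\psi(X_i^\perp)H]$ for every color $i$.
\end{enumerate}
\end{Tm}

\begin{proof}
Theorem \ref{thm:main} gives (1)$\Rightarrow$(2). In any covariant dilation, $Q_i$ annihilates $\psi(X_i^\perp)H$, so Lemma \ref{la:dil} gives (3)$\Rightarrow$(1).

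Assume (2), and let $N=\{a\in A:aX_i=0\}$. For $p\in P_{\lk(i)}$ we have $NX_pX_i=0$, so $NX_p\subseteq X_pN$. With \eqref{eq:wick}, this shows that $\mathfrak n=[X_pNX_q^*:p,q\in P_{\lk(i)}]$ is an ideal of $\T_i$. Also $X_pN\subseteq X_i^\perp$ for these $p$, and $X_p\subseteq X_i^\perp$ if $p\vee i=\infty$. By \eqref{eq:ker}, it suffices to show that $L=H_{\lk(i)}\ominus[\mathfrak nH_{\lk(i)}]$ is zero.

Let $\varphi$ be the left action of $\T_i$ on $Y_i$. By properness it takes values in $\K(Y_i)$. By Corollary \ref{cor:weak}, $L$ is weakly contained in $\Ind_\emptyset^{\lk(i)}W$ with $NW=0$. Thus $W$ is a representation of $A/N\subseteq\K(X_i)$. Extending it to $\K(X_i)$ embeds $W$ in some $X_i\otimes M_0$. By Lemma \ref{la:transfer}(a), $\Ind_\emptyset^{\lk(i)}W$ embeds in $Y_i\otimes\Ind_\emptyset^{\lk(i)}M_0$, so it annihilates $\ker\varphi$.

Hence $L$ is a representation of $\varphi(\T_i)\subseteq\K(Y_i)$. Extending it to $\K(Y_i)$ embeds $L$ in some $Y_i\otimes M$, and fullness gives $L=0$.
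\end{proof}

\section{Full Cuntz-Krieger families for higher-rank graphs}\label{sec:kgraph}

Let $\Lambda$ be a countable finitely aligned $k$-graph \cite{KP,RSY}. Its Toeplitz-Cuntz-Krieger families are the covariant representations of a compactly aligned product system over $\mathbb N^k$ \cite{RS}. So Theorem \ref{thm:main} determines those with the UEP on the tensor algebra $\T_+(\Lambda)$, and each family dilates to one of these.

Write $\mu\perp\nu$ if the paths $\mu,\nu$ have no common extension, and let $v\Lambda$ be the set of paths with range $v$. If $\Lambda$ is row-finite, the system is proper. Theorem \ref{thm:properraam} then says that a family $(S_\mu)$ has the UEP exactly when
\[
S_v=\sum_{f\in\Lambda(v,i)}S_fS_f^*+\bigvee\{S_\mu S_\mu^*:\ \mu\in v\Lambda,\ \mu\perp f\text{ for all }f\in\Lambda(v,i)\}
\]
for all $v$ and $i$, where $\Lambda(v,i)$ is the set of edges of color $i$ with range $v$.

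A set $F\subseteq v\Lambda$ is \emph{exhaustive} if every path in $v\Lambda$ has a common extension with a member of $F$. The algebra $C^*(\Lambda)$ is obtained by imposing $\prod_{\mu\in F}(s_v-s_\mu s_\mu^*)=0$ for all finite exhaustive $F$. Its generators $s_\mu$ are non-zero \cite{RSY}, so this product is non-zero when $F$ is not exhaustive. By \cite{DK}, $C^*_e(\T_+(\Lambda))=C^*(\Lambda)$.

\begin{Tm}\label{thm:kgraph}
The algebra $\T_+(\Lambda)$ is hyperrigid if and only if every edge $f$ belongs to a finite exhaustive set $F\subseteq r(f)\Lambda$ whose other members $\mu$ all satisfy $\mu\perp f$.
\end{Tm}

For $k=1$ the condition is row-finiteness, so this extends the criterion of \cite[Theorem 3.9]{DS}.

\begin{proof}
Assume the condition, and let $H$ be a representation of $C^*(\Lambda)$. For each edge $f$, the space $H$ is spanned by $S_fH$ and the spaces $S_\mu H$ with $\mu\perp f$. In any dilation, $S_f^*$ maps the first of these into $H$ and annihilates the others. So $H$ is reducing.

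Suppose that the condition fails at $f$, and put $v=r(f)$. By compactness, the commutative algebra generated by the projections $s_\mu s_\mu^*$ has a character $\chi$ with $\chi(s_v)=1$ and $\chi(s_\mu s_\mu^*)=0$ whenever $\mu=f$ or $\mu\perp f$. By finite alignment, the set $\mathcal U=\{\mu:\chi(s_\mu s_\mu^*)=1\}$ is directed under extension. The projections $s_\mu s_\mu^*s_fs_f^*$, $\mu\in\mathcal U$, are non-zero and directed downwards.

So $C^*(\Lambda)$ has states $\omega$ and $\omega'$ such that $\omega$ extends $\chi$ and $\omega'$ equals $1$ on all these projections. By averaging we may take both gauge-invariant. Let $\xi,\xi'$ be their GNS vectors. The GNS space of $\omega$ is spanned by the vectors $s_\alpha s_\beta^*\xi$ with $\beta\in\mathcal U$. Put
\[
V(s_\alpha s_\beta^*\xi)=s_\alpha s_\beta^*\xi' .
\]
If $\beta\gamma\in\mathcal U$, then $s_\alpha s_\beta^*$ and $s_{\alpha\gamma}s_{\beta\gamma}^*$ agree on both $\xi$ and $\xi'$. So in any finite linear combination we may take a common $\beta$. By gauge invariance, the vectors for distinct $\alpha$ with $s(\alpha)=s(\beta)$ are then orthonormal on both sides. Thus $V$ is an isometry, and it intertwines every $s_\mu$. Since $s_f^*\xi=0$ and $s_f^*V\xi\ne0$, this dilation is not trivial.
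\end{proof}

A $2$-graph is specified by blue and red edges, together with a bijection between blue-red and red-blue paths that preserves range and source \cite[Section 6]{KP}. The first two examples show that row-finiteness no longer governs hyperrigidity.

\begin{Ex}[a finite $2$-graph that is not hyperrigid]
Take vertices $v,w,w'$. The blue edges are a loop $b$ at $v$, an edge $b'$ from $w$ to $w'$, and a loop $b''$ at $w'$. The red edges are a loop $f$ at $v$, an edge $f'$ from $w$ to $v$, and an edge $f''$ from $w'$ to $v$. Impose
\[
bf=fb,\qquad bf'=f''b',\qquad bf''=f''b''.
\]
The paths $\mu\in v\Lambda$ with $\mu\perp b$ are exactly the $f^nf'$. They have no proper extensions, and none extends another. So the condition of Theorem \ref{thm:kgraph} fails at $b$.
\end{Ex}

\begin{Ex}[a hyperrigid $2$-graph that is not row-finite]
Take vertices $v,w,w_0$ and $u_n$ for $n\ge0$. The blue edges are $b$ from $w_0$ to $w$, and $b_n$ from $u_n$ to $v$. The red edges are a loop $f$ at $v$, $g$ from $w$ to $v$, $g_0$ from $w_0$ to $u_0$, and $f_n$ from $u_n$ to $u_{n+1}$. Impose
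\[
gb=b_0g_0,\qquad fb_n=b_{n+1}f_n .
\]
A path containing a blue edge has finitely many extensions, so $\Lambda$ is finitely aligned. Every path in $v\Lambda$ is an initial segment of some $f^ngb=b_nf_{n-1}\cdots f_0g_0$. Hence $\{b_n,f^{n+1}\}\cup\{f^mg:m<n\}$ satisfies the condition of Theorem \ref{thm:kgraph} for $b_n$, and $\{f,g\}$ does so for $f$ and $g$. Every other vertex receives at most one edge. So $\T_+(\Lambda)$ is hyperrigid, although $v$ receives infinitely many blue edges.
\end{Ex}

\begin{Ex}\label{ex:arv}
Let $\Lambda$ have one vertex, one blue edge $u$, and red edges $s_n$ for $n\in\mathbb Z$, with $us_n=s_{n+1}u$. Any two paths have at most one minimal common extension. Consider a family $(U,S_n)$, and put $W=\bigcap_n\ker S_n^*$.

Tensoring with the blue fiber only relabels the $S_n$, so every representation of the red edges arises in this way. Fullness in the blue direction therefore says that $U$ is unitary. Tensoring with the red fiber turns an isometry $U_M$ into $B\otimes U_M$, where $B$ is the bilateral shift on $\ell^2(\mathbb Z)$. The unitary part of $B\otimes U_M$ is a multiple of $B$, and $B$ itself occurs. By Theorem \ref{thm:main}, the family has the UEP if and only if $U$ is unitary and $U|_W$ has singular spectral measure.

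Every finite exhaustive set contains a power of $u$, and $\{u\}$ is exhaustive. So the representations of $C^*(\Lambda)$ are the families with $U$ unitary. In an irreducible one, $\dim W\le1$ by the proof of Corollary \ref{cor:bdry}. Hence every irreducible representation of $C^*(\Lambda)$ is a boundary representation. Yet the representation of $C^*(\Lambda)$ induced from $U|_W=B$ lacks the UEP. Thus Arveson's conjecture fails for a $2$-graph with one vertex, by the mechanism of \cite{BD,Bil}. It holds for all directed graphs by \cite{DS}.

Finally, $\Lambda$ is a submonoid of the group $\mathbb F_\infty\rtimes\mathbb Z$, and $\T_+(\Lambda)=\mathcal A_\lambda(\Lambda)$. The constructible ideals disjoint from $s_0\Lambda$ are generated by paths containing a red edge. So the representations with $\dim W=1$ and $U$ unitary have the UEP but are not complemented. In Theorem \ref{thm:proper} one therefore cannot replace $\pi\otimes\lambda$ by $\pi$.
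\end{Ex}

\end{document}
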